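\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amscd,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bA{\mathbb{A}}
\newcommand\C{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cW{\mathcal{W}}
\newcommand\fX{\mathfrak{X}}
\newcommand\oL{\mathbf{L}}
\newcommand\rH{\mathrm{H}}
\newcommand\ten{\otimes}
\newcommand\pd{\partial}
\newcommand\id{\mathrm{id}}
\newcommand\gr{\mathrm{gr}}
\newcommand\Br{\mathrm{Br}}
\newcommand\Com{\mathrm{Com}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\Rees{\mathrm{Rees}}
\newcommand\HKR{\mathrm{HKR}}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\cPol{\mathcal{P}\mathit{ol}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\Dpoly{D^{\mathrm{poly}}_{\oplus}}
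\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\brh{\llbracket\hbar\rrbracket}
\newcommand\brhh{\llbracket\hbar^2\rrbracket}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\hatTot}{\widehat{Tot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that $0$-shifted Poisson structures on derived Artin stacks with perfect cotangent complex have self-dual deformation quantisations, and of the formality theorem behind it, in the algebraic, $\C^{\infty}$ and analytic settings. In place of obstruction theory, we attach cells of weight at most $1$ to obtain one differential graded Lie algebra which maps, strictly functorially, to both polydifferential operators and polyvectors. Its homology is easy to compute, because a bracket of elements of weight at most $1$ again has weight at most $1$.
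\end{abstract}

\title{Quantising derived Poisson structures by attaching cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

To quantise a Poisson bracket is to realise it as the first-order part of the commutator in an associative deformation of the ring of functions. Kontsevich \cite{Kon1} showed that this can always be done on a manifold, by comparing the differential graded Lie algebras (DGLAs) of polyvectors and of polydifferential operators. Tamarkin \cite{Tam1} gave an operadic proof of the comparison, and it was carried over to smooth varieties in \cite{Kon2,Yek} and to finite-dimensional dg manifolds in \cite{LSX}. On singular schemes there are brackets with no quantisation \cite{Mat}.

Answering the unshifted case of a conjecture of To\"en \cite{Toe}, Pridham \cite{Pri3} proved that a perfect cotangent complex suffices, even for derived Artin stacks. We give a simpler proof of his main results, \cite[Theorems 2.21 and 3.35, Corollary 3.38]{Pri3}, in the following form.

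\begin{theorem*}[\ref{affthm}, \ref{stringthm}]
Let $A$ be a cofibrant commutative dg algebra (CDGA), $\C^{\infty}$-DGA or DGA with entire functional calculus, possibly stacky, whose cotangent complex is perfect. Any rational Drinfeld associator, even or not, yields filtered quasi-isomorphisms of DGLAs
\[
\Dpoly(A)_{[-1]}\longleftarrow L(A)\longrightarrow \Pol(A,0)_{[-1]}
\]
to the polydifferential operators and the polyvectors of $A$. They respect the involutions and are natural for homotopy formally \'etale maps. In the algebraic setting, the same holds for the Hochschild complex.
\end{theorem*}

\begin{corollary*}[\ref{quantcor}]
Let $\fX$ be an algebraic, $\C^{\infty}$ or analytic derived Artin $n$-stack with perfect cotangent complex. Any rational associator yields a section of the classical limit map $Q\cP(\fX,0)^{sd}\to\cP(\fX,0)$ from self-dual curved $A_{\infty}$ quantisations to $0$-shifted Poisson structures.
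\end{corollary*}

Here is the argument. Polydifferential operators carry a filtration $\tau$, and an involution $e$ which reverses the order of the arguments. Let $\Rees$ be given in weight $p$ by the $(-1)^p$-eigenspace of $e$ in $\tau_p$. It is a homotopy Gerstenhaber algebra, and its symbol map to polyvectors is an isomorphism in weights $\le1$. By attaching cells of weight $\le 1$, form a map $S\to\Rees$ which is a quasi-isomorphism in those weights. The bracket has weight $-1$, so Lie words in the cells have weight $\le1$, and $S$ is also built from such cells \emph{as a commutative algebra}. It is therefore the derived symmetric algebra on the shifted tangent complex. When the cotangent complex is perfect, this is the algebra of polyvectors, and we take $L=S_{[-1]}$.

Three parts of the original proof disappear.
\begin{enumerate}
\item Proposition \ref{keyprop} replaces the obstruction theory and the computation of derived Poisson derivations in \cite[\S 1]{Pri3}.
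\item Since $S$ is a strict functor, the extension to Artin stacks needs only a lemma on tensor products of modules. The Tate categories, Poisson $L_{\infty}$-morphisms and second obstruction theory of \cite[\S\S 3.3--3.4]{Pri3} have no counterpart here.
\item We do not locate the involution in the Grothendieck--Teichm\"uller group, so we need no information about the automorphisms of the little discs operad.
\end{enumerate}
As in \cite{Pri3}, the one deep input is formality of the brace operad, which we quote in its non-equivariant form. We also use textbook facts about operads and Maurer--Cartan spaces. The definitions of the global spaces, and the passage from quantisations to deformations of perfect complexes, come from \cite{Pri1,Pri2}. No result of \cite{Pri3} is assumed. We do not discuss its applications to co-isotropic structures.

Two of the ideas above are borrowed. The use of the involution and of the algebra $\Rees$ is Pridham's, as is the insight that generation in weights $\le1$ is what makes polyvectors rigid. Avoiding obstructions by mapping a model built from functions and vector fields to both sides is due to Dolgushev, Tamarkin and Tsygan \cite{DTT}, whose paper is the closest to this one in method. They treat regular algebras and smooth spaces, using an explicit subcoalgebra of a bar construction on which they check that the higher operations vanish. Our contribution is the cellular model with its computation in Proposition \ref{keyprop}, and the resulting treatment of stacks. Smaller debts are recorded where they arise.

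\subsection*{Notation and terminology}

Fix a CDGA $R$ over $\Q$. A \emph{double complex} has a chain differential $\delta\colon V^i_j\to V^i_{j-1}$ and a cochain differential $\pd\colon V^i_j\to V^{i+1}_j$. Signs follow the total degree, so these anticommute. Chain complexes are placed in cochain degree $0$; other cochain degrees are only needed for Artin stacks. We set $(V_{[n]})_j=V_{n+j}$, and write $V^{\#}$ for $V$ with $\pd$ forgotten. The part of $V$ in cochain degrees $\ge r$ is $\sigma^{\ge r}V$, and $\sigma^{\le r}V:=V/\sigma^{\ge r+1}V$.

For double complexes, homology, acyclicity and cones refer to $\delta$ alone. An \emph{equivalence} is an isomorphism on this homology. A \emph{stacky CDGA} is a unital commutative $R$-algebra $A$ in double complexes with $A^i=0$ for $i<0$. We write $\cHom_A$ for the double complex of $A$-linear maps.

A \emph{weighted} object has a further grading $V=\bigoplus_{p\in\Z}\cW_pV$, preserved by the differentials and contributing no signs. It is filtered by the $\bigoplus_{i\le p}\cW_iV$ and has the involution $\epsilon$ acting as $(-1)^p$ on $\cW_p$.

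Operads are in chain complexes over $\Q$, and equal $0$ in arity $0$ and $\Q$ in arity $1$. Their algebras are in double complexes of $R$-modules. The Gerstenhaber operad $P_2$ has a product of degree $0$ and weight $0$, and a bracket of chain degree $1$ and weight $-1$. These generate suboperads $\Com$ and $\Lie'$, and free algebras satisfy $P_2(V)=\Com(\Lie'(V))$. A $\Lie'$-algebra structure on $V$ is a DGLA structure on $V_{[-1]}$.

\tableofcontents

\section{Gerstenhaber algebras generated in low weights}

\subsection{Cellular algebras}

Let $\cQ$ be a weighted operad. All algebras in this section are weighted.

\begin{definition}
A $\cQ$-algebra $S$ is \emph{cellular} if, ignoring differentials, $S=R\ten\cQ(V)$ for a sum $V=\bigoplus_{\lambda}V_{\lambda}$ of graded $\Q$-vector spaces over a well-ordered set, with $\delta V_{\lambda}\subset R\ten\cQ(V_{<\lambda})$. It is \emph{low cellular} if $V$ can be taken to lie in weights $\le1$, negative weights being allowed. A \emph{low equivalence} is a morphism which is an equivalence in all weights $\le1$.
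\end{definition}

The next two lemmas are the usual cellular approximation and Whitehead theorems (compare \cite[Chapter 5]{Hir}).

\begin{lemma}\label{approxlemma}
Let $I\subset\Z$. To every $\cQ$-algebra $G$ one can functorially assign a morphism $f\colon c_IG\to G$ such that $c_IG$ is cellular on generators with weights in $I$, and $f$ is an equivalence in each weight in $I$.
\end{lemma}
\begin{proof}
Start with $S(0)=0$. Given $f\colon S(n-1)\to G$, let $V_n$ be the space of pairs $(x,y)\in S(n-1)\times G$ with weights in $I$ such that $\delta x=0$ and $f(x)=\delta y$, graded by the degree of $y$. Adjoin $V_n$ freely to obtain $S(n)$, setting
\[
\delta(x,y)=x,\qquad \pd(x,y)=(-\pd x,\pd y),\qquad f(x,y)=y.
\]
Let $c_IG=\bigcup_nS(n)$. In weights in $I$, the pairs $(0,y)$ make $f$ surjective on homology. It is injective because a cycle mapping to a boundary is killed at the next stage.
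\end{proof}

The same construction resolves modules over a stacky CDGA by cellular (that is, semi-free) modules. We use such resolutions to form $\ten^{\oL}$ and $\oL\Symm$. These have their usual properties, since being an equivalence does not involve $\pd$.

\begin{lemma}\label{whiteheadlemma}
A low equivalence $f\colon E\to S$ between low cellular $\cQ$-algebras is an equivalence.
\end{lemma}
\begin{proof}
We may forget $\pd$. Let $E'$ be the algebra of pairs $(x,\gamma)\in E\times S[t,dt]$ with $\gamma(0)=f(x)$. The projection $E'\to E$ is an equivalence. The map $q\colon E'\to S$ given by $\gamma(1)$ is surjective and agrees with $f$ on homology, so $\ker q$ is acyclic in weights $\le1$.

We define a section $s$ of $q$ by induction on $\lambda$. For each element $v$ of a homogeneous basis of $V_{\lambda}$, choose $v'$ with $qv'=v$. Then $\delta v'-s(\delta v)$ is a cycle of weight $\le1$ in $\ker q$, so it equals $\delta k$ with $k\in\ker q$. Put $s(v)=v'-k$.

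Projecting to $E$ gives $g\colon S\to E$ with $\rH(f)\rH(g)=\id$. Now $g$ is also a low equivalence between low cellular algebras, so $\rH(g)$ has a right inverse as well. Hence $\rH(g)$ and $\rH(f)$ are isomorphisms.
\end{proof}

\subsection{Forgetting the bracket}

Let $\cM\to P_2$ be a quasi-isomorphism of weighted operads. The first assertion of the next lemma is the rectification argument of \cite{Hin}.

\begin{lemma}\label{forgetlemma}
Let $S=R\ten\cM(V)$ be a low cellular $\cM$-algebra, and let $\bar S=R\ten P_2(V)$ be the induced $P_2$-algebra. Then $S\to\bar S$ is an equivalence, and $\bar S$ is low cellular as a $\Com$-algebra.
\end{lemma}
\begin{proof}
The \emph{multidegree} of a monomial records its number of letters from each $V_{\lambda}$. Compare two multidegrees at the largest $\lambda$ where they differ. This is a well-ordering, and replacing a letter by its differential lowers the multidegree. On the graded pieces of the resulting filtrations, $S^{\#}\to\bar S^{\#}$ is the map $R\ten\cM(V)\to R\ten P_2(V)$ with zero differential on $V$. That is an equivalence by the K\"unneth formula and exactness of coinvariants, so the first assertion follows by transfinite induction.

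For the second, write $\bar S=R\ten\Com(\Lie'(V))$ and decompose $\Lie'(V)$ by multidegree. The differential of a Lie word is an $R$-linear combination of products of Lie words of smaller multidegree, so $\bar S$ is cellular on $\Lie'(V)$. A Lie word with letters of weights $w_1,\dots,w_n\le1$ has weight $1+\sum_i(w_i-1)\le1$.
\end{proof}

\begin{proposition}\label{keyprop}
Let $P$ be a unital $P_2$-algebra in non-negative weights, with $A=\cW_0P$ a stacky CDGA. Let $\beta\colon S\to P$ be a low equivalence of $\cM$-algebras, with $S$ low cellular. Then for each $p\ge1$, the map $\cW_pS\to\cW_pP$ is connected by equivalences over $\cW_pP$ to the multiplication map
\[
\oL\Symm^p_A(\cW_1P)\longrightarrow\cW_pP.
\]
\end{proposition}
\begin{proof}
The map $\beta$ factors through the equivalence $S\to\bar S$. Regard $\bar S$ as a $\Com$-algebra and let $E=c_{\{0,1\}}\bar S$. The map $E\to\bar S$ is an equivalence in weights $0$ and $1$ by construction, and both sides are acyclic in negative weights. By Lemmas \ref{forgetlemma} and \ref{whiteheadlemma}, it is an equivalence.

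Put $A'=R\oplus\cW_0E$. Since the generators of $E$ have weights $0$ and $1$, the $A'$-module $\cW_1E$ is cellular and $\cW_pE=\Symm^p_{A'}(\cW_1E)$. The maps $A'\to R\oplus A$ and $\cW_1E\to\cW_1P$ are equivalences, so $\cW_pE$ is a model for $\oL\Symm^p_{R\oplus A}(\cW_1P)$. Finally, $A$ is unital, so $R\oplus A\cong R\times A$. This ring acts on $\cW_1P$ through its second factor, so we may take the symmetric power over $A$ instead.
\end{proof}

\section{Formality on derived affine charts}

\subsection{Polydifferential operators}\label{Dsn}

We treat three settings together: algebraic, $\C^{\infty}$ (with $R=\mathbb{R}$) and analytic (with $R$ a complete valued field of characteristic $0$). In the last two, the ring $A^0_0$ has a smooth or entire functional calculus. Free algebras, derivations, the module $\Omega^1_A$ and differential operators are then understood relative to that calculus, as in \cite[\S\S 2.2, 3.1]{Pri3}.

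\begin{definition}
A \emph{chart} is a cofibrant CDGA or cofibrant stacky CDGA $A$, in any of the three settings, for which $(\Omega^1_A)^{\#}$ is a perfect $A^{\#}$-module.
\end{definition}

We use cofibrancy in two ways. Ignoring differentials, $A$ is a retract of a free algebra; and the module $(\Omega^1_A)^{\#}$ is cofibrant, meaning a retract of a cellular module.

If $C^{\#}$ is cofibrant and perfect, then for all $A$-modules $N$ the natural maps
\begin{equation}\label{dualeqn}
\begin{aligned}
\cHom_A(C,A)\ten^{\oL}_AN&\to\cHom_A(C,N),\\
\oL\Symm^p_A(\cHom_A(C,A)_{[1]})&\to\cHom_A(\Lambda^p_AC,A)_{[p]}
\end{aligned}
\end{equation}
are equivalences. Indeed, the first statement holds for $A^{\#}$ and passes to shifts, cones and retracts. The second follows by iterating the first and taking a direct summand.

\begin{definition}
For an $A$-module $N$, let $\cD^n(A,N)\subset\cHom_R(A^{\ten n},N)$ be the double complex of polydifferential operators, and let $b\colon\cD^n\to\cD^{n+1}$ be the Hochschild differential. Set
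\[
\cD(A)=\bigoplus_{n\ge0}\cD^n(A,A)_{[n]},\qquad \cPol(A)=\bigoplus_{p\ge0}\cHom_A(\Omega^p_A,A)_{[p]}.
\]
The first has chain differential $\delta\pm b$, and is filtered by letting $\tau_p\cD(A)$ consist of the cochains with $n<p$ and the $b$-cocycles with $n=p$. The second is weighted by $p$, and is a $P_2$-algebra under the wedge product and the Schouten bracket.
\end{definition}

In the algebraic setting one may instead take $\cD^n(A,N)=\cHom_R(A^{\ten n},N)$, so that $\cD(A)$ is the direct sum Hochschild complex. Everything below applies to both choices. We recall the Hochschild--Kostant--Rosenberg theorem.

\begin{lemma}\label{HKRlemma}
For a chart $A$, the functors $\cD^n(A,-)$ preserve surjections, and antisymmetrisation gives isomorphisms $\rH^p(\cD^{\bullet}(A,N),b)\cong\cHom_A(\Omega^p_A,N)$.
\end{lemma}
\begin{proof}
Both claims ignore $\delta$ and $\pd$ and pass to retracts, so let $A$ be free on a graded space $V$ of co-ordinates. Regard an $n$-cochain as a map on $n+1$ copies of $A$ which is linear over the zeroth, and expand in the differences $x^{(k)}-x^{(0)}$ of co-ordinates. Taylor's formula identifies $\cD^n(A,N)$ with $\bigoplus_j\cHom_{\Q}(\Symm^j(V^{\oplus n}),N)$, or with the corresponding product for Hochschild cochains. This gives the first claim. The differential $b$ becomes dual to that of the bar complex computing $\mathrm{Tor}^{\Symm V}(\Q,\Q)$. In polynomial degree $j$, the homology of that complex is $\Lambda^jV$ in degree $j$, represented by antisymmetric tensors.
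\end{proof}

We thus have a symbol map $\HKR\colon\gr^{\tau}\cD(A)\to\cPol(A)$. It is an equivalence, being surjective with kernel in weight $p$ the cone of an isomorphism onto $b\cD^{p-1}$.

The brace operad $\Br$ is generated by an associative cup product of degree $0$ and by braces $x\{y_1,\dots,y_r\}$ of chain degree $r$. In particular $\Br(n)$ lies in degrees $\le n-1$. It acts on $\cD(A)$, the braces being signed sums of order-preserving insertions \cite{GV}. The commutator of $x\{y\}$ is the Gerstenhaber bracket, giving $\Lie'\to\Br$. On $b$-cohomology, the cup product and this bracket induce the $P_2$-algebra structure of $\cPol(A)$.

Since $A$ is commutative, $\cD(A)$ has a filtered involution \cite{Bra,Pri2}
\[
(ef)(a_1,\dots,a_n)=\pm(-1)^{n(n+1)/2}f(a_n,\dots,a_1),
\]
where $\pm$ is the Koszul sign. As a map on $(A_{[-1]})^{\ten n}$, the cochain $ef$ is $(-1)^n$ times $f$ with its arguments reversed. Reversing the arguments reverses the order of insertions, so
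\begin{equation}\label{semilineqn}
e(o(x_1,\dots,x_n))=(\rho o)(ex_1,\dots,ex_n)\qquad\text{for }o\in\Br(n).
\end{equation}
Here $\rho$ is the mirror involution of $\Br$. It sends $x\smile y$ to $\pm y\smile x$ and $x\{y_1,\dots,y_r\}$ to $\pm(-1)^rx\{y_r,\dots,y_1\}$, the last Koszul sign being for the shifted degrees. On homology it fixes the product and negates the bracket.

\subsection{An involutive model for the brace operad}

We quote three facts.
\begin{enumerate}
\item[(F1)] The cup product and bracket identify $\rH_*\Br$ with $P_2$, and each rational Drinfeld associator gives a zigzag of quasi-isomorphisms between $\Br$ and $P_2$ (\cite[Theorem 1.1]{MS} and \cite{Tam2}). Rational associators exist \cite{Dri}.
\item[(F2)] Every operad has a minimal model, meaning a quasi-isomorphism from a free graded operad with decomposable differential. A zigzag of quasi-isomorphisms induces an isomorphism of minimal models, unique up to homotopy \cite[\S II.3.10]{MSS}.
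\item[(F3)] The operads $P_2$ and $\Lie'$ are Koszul \cite[\S\S 13.2--13.3]{LV}. Thus $P_2$ has a weighted minimal model $P_{2,\infty}$ whose differential is quadratic and is injective on generators of arity $\ge3$. Its generators of arity $n\ge2$ and weight $-j$ have degree $n+j-2$. Those with $j=n-1$ generate a minimal model $\Lie'_{\infty}$ of $\Lie'$.
\end{enumerate}

\begin{definition}
From now on, $\cM$ is the weighted operad $P_{2,\infty}\sqcup_{\Lie'_{\infty}}\Lie'$.
\end{definition}

So an $\cM$-algebra is a homotopy Gerstenhaber algebra whose Lie structure is strict. By (F3), $\cW_{-j}\cM$ lies in degrees $\ge j$. Its elements of degree $j$ are therefore cycles.

\begin{lemma}\label{Mlemma}
The map $\cM\to P_2$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $U$ span the generators of $P_{2,\infty}$ outside $\Lie'_{\infty}$. As graded operads, $P_{2,\infty}$ and $\cM$ are obtained by freely adjoining $U$ to $\Lie'_{\infty}$ and to $\Lie'$. Filter both by letting each vertex labelled by $U(n)$ count $2n-3$. These filtrations are finite in each arity, and the quadratic differential of $U$ lowers them. On associated gradeds, $P_{2,\infty}\to\cM$ is a sum over trees of tensor products of identity maps and components of $\Lie'_{\infty}\to\Lie'$. Hence $P_{2,\infty}\to\cM$ is a quasi-isomorphism.
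\end{proof}

\begin{proposition}\label{phiprop}
Every rational associator yields a morphism $\phi\colon\cM\to\Br$ of operads under $\Lie'$ which induces the identity of $P_2$ on homology and satisfies $\rho\phi=\phi\epsilon$.
\end{proposition}
\begin{proof}
A minimal model $\nu\colon\cN\to\Br$ is built by induction on arity. The generators in arity $n$ are the homology of the cone, in that arity, of the map constructed so far, and they are attached along a $\Sigma_n$-equivariant choice of representing cycles. By Maschke's theorem we can make each choice $\Sigma_n\times\Z/2$-equivariant. Then $\cN$ has an involution $\rho$ commuting with $\nu$.

By (F1) and (F2), the associator gives an isomorphism $g\colon P_{2,\infty}\to\cN$. After rescaling the product and bracket, $\nu g$ induces the identity on homology. The automorphism $u=\epsilon g^{-1}\rho g$ of $P_{2,\infty}$ is then the identity in arity $2$. Its linear part commutes with the quadratic differential, so is the identity by (F3) and induction on arity. Thus $u-\id$ raises the number of vertices, and $u$ is unipotent in each arity.

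We may therefore form the automorphism $v=\exp(\frac12\log u)$. From $\epsilon u\epsilon=u^{-1}$ we get $\epsilon v=v^{-1}\epsilon$, so
\[
\rho\, gv^{-1}=g\epsilon uv^{-1}=g\epsilon v=gv^{-1}\epsilon.
\]
Hence $\nu gv^{-1}\colon P_{2,\infty}\to\Br$ is equivariant, and it still induces the identity on homology. For $n\ge3$ it kills the $n$-ary generator of $\Lie'_{\infty}$, whose degree $2n-3$ exceeds $n-1$. It sends the binary generator to the Gerstenhaber bracket, because $\Br(2)$ has no boundaries in degree $1$. So it factors through the required map $\phi$.
\end{proof}

The final degree count is Tamarkin's (see \cite[Theorem 2]{DTT}). Taking a square root is a standard device, used inside the Grothendieck--Teichm\"uller group in \cite[Lemma 2.17]{Pri3}. For stronger equivariance results about little discs, see \cite{BCH}.

\begin{remark}\label{choicermk}
Fix $\nu$ once and for all. The only other choice is that of $g$ within its homotopy class. A homotopy between two choices is an isomorphism of operads over $\Q[t,dt]$, and the proof applies to it, with $u$ unipotent because it is so modulo $dt$. This gives $\cM\to\Br[t,dt]$, and applying the constructions below to $\cD(A)[t,dt]$ gives a homotopy between their outputs. Up to homotopy, these therefore depend only on the associator.
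\end{remark}

\subsection{Formality}

Fix $\phi$ as in Proposition \ref{phiprop}.

\begin{definition}
A \emph{filtered brace algebra with involution} is a $\Br$-algebra $B$ with an increasing filtration $\tau$ and a filtered involution $e$ satisfying \eqref{semilineqn}. We require each $o\in\Br(n)$ which is a cycle of degree $j$, or has degree $>j$, to map $\tau_{p_1}\ten\dots\ten\tau_{p_n}$ into $\tau_{p_1+\dots+p_n-j}$. For such $B$, set
\[
\cW_p\Rees(B)=\{x\in\tau_pB: ex=(-1)^px\}.
\]
\end{definition}

Counting Hochschild degrees shows that $\cD(A)$ is an example. So, by definition, is every quasi-involutive a.c.\ brace algebra in the sense of \cite{Pri3}.

For $o\in\cW_{-j}\cM$, the operation $\phi(o)$ lowers the filtration by $j$ and satisfies $\rho\phi(o)=(-1)^j\phi(o)$. Hence $\Rees(B)$ and $\gr^{\tau}B$ are weighted $\cM$-algebras. Put
\[
S(B)=c_{\Z_{\le1}}\Rees(B).
\]
The inclusions $\cW_p\Rees(B)\subset\tau_pB$ give filtered $\cM$-algebra maps
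\begin{equation}\label{roofeqn}
B\xleftarrow{\ \alpha\ }S(B)\xrightarrow{\ \gr\,\alpha\ }\gr^{\tau}B,
\end{equation}
with $e\alpha=\alpha\epsilon$. This diagram is strictly functorial in $B$. By Lemma \ref{whiteheadlemma}, $S$ takes filtered equivalences to equivalences, so the diagram is also natural on the $\infty$-category obtained by inverting them.

\begin{theorem}\label{affthm}
For every chart $A$, the maps
\[
\cD(A)\xleftarrow{\ \alpha\ }S(\cD(A))\xrightarrow{\ \beta\ }\cPol(A),\qquad \beta=\HKR\circ\gr\,\alpha,
\]
are filtered equivalences of $\cM$-algebras, and hence of DGLAs over $R$ after shifting. They respect the involutions. With $\cPol(A)$ identified with $\gr^{\tau}\cD(A)$ by $\HKR$, they are natural for all maps $\cD(A)\to\cD(A')$ in the $\infty$-category of filtered brace algebras with involution.
\end{theorem}
\begin{proof}
An element of $\cW_{-j}\cM$ of degree $>j$ acts as zero on symbols, and maps to zero in $P_2$. An element of degree $j$ is a cycle, and acts on $b$-cohomology through its class in $\rH_*\Br=P_2$. So $\HKR$ and $\beta$ are maps of weighted $\cM$-algebras.

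Commutativity makes $b$ vanish on $\cD^0(A,A)=A$. Therefore
\[
\tau_{-1}=0,\qquad \tau_0=A,\qquad \tau_1=A\oplus\cHom_A(\Omega^1_A,A)_{[1]},
\]
and $e$ acts on the last two summands as $1$ and $-1$. Thus $\Rees(\cD(A))\to\cPol(A)$ is an isomorphism in weights $\le1$, and $\beta$ is a low equivalence. By Proposition \ref{keyprop} and \eqref{dualeqn}, $\beta$ is an equivalence.

It follows that $\gr\,\alpha$ is an equivalence. The negative stages of both filtrations are acyclic, so $\alpha$ is a filtered equivalence by induction. The remaining statements hold for \eqref{roofeqn} in general.
\end{proof}

\section{Quantisations on derived Artin stacks}

Polydifferential operators are functorial only through diagrams of charts. For such diagrams, Theorem \ref{affthm} will hold after totalisation.

\subsection{Totalisation and \'etale maps}

For a double complex $V$, set
\[
\hatTot V=\bigcup_t\Tot^{\Pi}\sigma^{\ge t}V,
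\]
where $\Tot^{\Pi}$ is the product total complex. This functor is exact and lax symmetric monoidal, and is the identity on chain complexes. It takes equivalences to quasi-isomorphisms: if $V$ is acyclic, then each $\Tot^{\Pi}\sigma^{\ge t}V$ is the limit of a tower of surjections of acyclic complexes.

\begin{definition}
Let $A$ be a stacky CDGA. An $A$-module $N$ is \emph{bounded} if $N^i$ is acyclic for $i\ll0$. A bounded module $K$ is \emph{negligible} if $\hatTot(K\ten^{\oL}_AN)$ is acyclic for all bounded $N$. A map of bounded modules is a \emph{Tate equivalence} if its cone is negligible.
\end{definition}

If $N$ is acyclic below cochain degree $r$, then it is equivalent to its submodule $\sigma^{\ge r}N$, which has a cellular resolution in cochain degrees $\ge r$. So lower bounds add under $\ten^{\oL}_A$. Also, $N$ is bounded whenever $N^{\#}$ is perfect. We record three formal properties.
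\begin{enumerate}
\item[(T1)] The functor $\hatTot$ takes Tate equivalences to quasi-isomorphisms, as we may take $N=A$.
\item[(T2)] Negligible modules are closed under shifts, extensions and retracts. They are also closed under restriction of scalars along any map $A'\to A$, since $K\ten^{\oL}_{A'}N\simeq K\ten^{\oL}_A(A\ten^{\oL}_{A'}N)$.
\item[(T3)] If $f$ is a Tate equivalence then so is $\oL\Symm^p_Af$. Indeed, it is a retract of the derived power $f^{\ten p}$, which is a composite of maps $\id\ten f\ten\id$.
\end{enumerate}

\begin{definition}
For a map $f\colon A\to B$ of charts, let $C$ be the cone of $\Omega^1_A\ten_AB\to\Omega^1_B$, and let $\bar C=C\ten_BB^0$. We call $f$ \emph{\'etale} if $\Tot\sigma^{\le q}\bar C$ is acyclic for all $q\gg0$.
\end{definition}

Since $C^{\#}$ is perfect, $\bar C^i$ is acyclic for $i\gg0$. These are therefore the homotopy formally \'etale maps of \cite{Pri1,Pri2}, and for CDGAs they are the homotopy \'etale maps. The d\'evissage in the next proof is the one used for \cite[Lemma 3.8]{Pri3}.

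\begin{lemma}\label{etalelemma}
If $f\colon A\to B$ is \'etale, then $f^*\colon\cHom_B(\Omega^p_B,B)\to\cHom_A(\Omega^p_A,B)$ is a Tate equivalence of $B$-modules for all $p\ge0$.
\end{lemma}
\begin{proof}
By \eqref{dualeqn} and (T3), we may take $p=1$. By \eqref{dualeqn} again, we must show that $\hatTot\cHom_B(C,N)$ is acyclic for bounded $N$. We may assume that $N=\sigma^{\ge0}N$.

If $N$ lies in a single cochain degree, then it is a $B^0$-module. Up to a shift, $\hatTot\cHom_B(C,N)$ is then the union of the complexes of $B^0$-linear maps $\Tot\sigma^{\le q}\bar C\to N$. For $q\gg0$ the source is cofibrant and acyclic, so these complexes are acyclic.

In general, $V=\cHom_B(C,N)$ is the limit of the tower of surjections formed by the $V(r)=\cHom_B(C,\sigma^{\le r}N)$. Each $\hatTot V(r)$ is acyclic, by the previous paragraph and induction. Choose $t$ such that $\cHom_B(C,B)$ is acyclic below cochain degree $t$. By \eqref{dualeqn}, so are $V$ and all the $V(r)$. On these objects we may therefore replace $\hatTot$ by $\Tot^{\Pi}\sigma^{\ge t}$, which preserves limits and surjections. Hence $\hatTot V$ is acyclic.
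\end{proof}

\subsection{Formality for diagrams}

\begin{definition}
A \emph{string} is a sequence $\bA=(A(0)\xrightarrow{f_1}\cdots\xrightarrow{f_m}A(m))$ of surjective \'etale maps of charts, with $m\ge0$. Strings form a category, with a morphism $\bA\to u^*\bA$ for each order-preserving map $u\colon[m']\to[m]$.

For $F(A,N)$ equal to $\cD^n(A,N)$ or $\cHom_A(\Omega^p_A,N)$, let $F(\bA)$ be the kernel of
\begin{equation}\label{stringeqn}
\prod_{i=0}^mF(A(i),A(i))\longrightarrow\prod_{i=1}^mF(A(i-1),A(i)),\qquad (x_i)\mapsto(f_{i*}x_{i-1}-f_i^*x_i).
\end{equation}
These kernels assemble to a filtered brace algebra with involution $\cD(\bA)$ and a weighted $P_2$-algebra $\cPol(\bA)$, both functorial in $\bA$.
\end{definition}

Each $f_{i*}$ is surjective, so \eqref{stringeqn} is surjective for both choices of $F$. Lemma \ref{HKRlemma} and the long exact sequence then show that the $b$-cohomology of $\cD(\bA)$ is $\cPol(\bA)$. In particular, we again have an equivalence $\HKR\colon\gr^{\tau}\cD(\bA)\to\cPol(\bA)$. Note that $\cW_0\cPol(\bA)=A(0)$.

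\begin{lemma}\label{stringlemma}
For every string $\bA$ and all $p\ge 0$, the maps
\[
\oL\Symm^p_{A(0)}(\cW_1\cPol(\bA))\longrightarrow\cW_p\cPol(\bA)\longrightarrow\cW_p\cPol(A(0))
\]
are Tate equivalences of $A(0)$-modules.
\end{lemma}
\begin{proof}
The kernel of the surjection \eqref{stringeqn} is its homotopy fibre. So the homotopy fibre of the second map is, up to a shift, that of \eqref{stringeqn} with the factor $i=0$ removed. What remains is triangular with diagonal entries $f_i^*$. By Lemma \ref{etalelemma} and (T2), the second map is a Tate equivalence.

The composite of the two maps can also be written as
\[
\oL\Symm^p_{A(0)}(\cW_1\cPol(\bA))\to\oL\Symm^p_{A(0)}(\cW_1\cPol(A(0)))\to\cW_p\cPol(A(0)).
\]
This is a Tate equivalence by the case $p=1$, (T3) and \eqref{dualeqn}. Hence so is the first map.
\end{proof}

Now define filtered complexes
\[
\Dpoly(\bA)=\bigcup_p\hatTot\tau_p\cD(\bA),\qquad \Pol(\bA,0)=\bigoplus_p\hatTot\cW_p\cPol(\bA),
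\]
and let $L(\bA)=\bigoplus_p\hatTot\cW_pS(\cD(\bA))_{[-1]}$.

\begin{theorem}\label{stringthm}
For every string $\bA$, the maps
\[
\Dpoly(\bA)_{[-1]}\xleftarrow{\ \alpha\ }L(\bA)\xrightarrow{\ \beta\ }\Pol(\bA,0)_{[-1]}
\]
induced by \eqref{roofeqn} and $\HKR$ are filtered quasi-isomorphisms of DGLAs over $R$. They respect the involutions and are strictly functorial in $\bA$.
\end{theorem}
\begin{proof}
Exactly as in Theorem \ref{affthm}, $S(\cD(\bA))\to\cPol(\bA)$ is a low equivalence of $\cM$-algebras. By Proposition \ref{keyprop}, Lemma \ref{stringlemma} and (T1), it becomes a quasi-isomorphism in each weight on applying $\hatTot$. The same then holds for $\gr\,\alpha$, and hence by induction for each stage of the filtration. The maps are DGLA morphisms because $\hatTot$ is lax symmetric monoidal.
\end{proof}

\subsection{Existence of quantisations}

For a DGLA $\mathfrak{g}=\prod_{p\ge2}\mathfrak{g}_p$ which is a product of complexes with $[\mathfrak{g}_p,\mathfrak{g}_q]\subset\mathfrak{g}_{p+q-1}$, let $\mmc(\mathfrak{g})$ be its Maurer--Cartan space. Its $k$-simplices are the Maurer--Cartan elements of $\prod_p(\mathfrak{g}_p\ten\Omega^{\bullet}(\Delta^k))$, where $\Omega^{\bullet}(\Delta^k)$ denotes polynomial forms. A morphism which is a quasi-isomorphism on each factor induces a weak equivalence of these spaces \cite[Theorem 1.1]{DR}.

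\begin{definition}[\cite{Pri1,Pri2}]
For a string $\bA$, write $F^i=\prod_{p\ge i}\cW_p\Pol(\bA,0)_{[-1]}$. The spaces of $0$-shifted Poisson structures and of quantisations are
\[
\cP(\bA,0)=\mmc(F^2),\qquad Q\cP(\bA,0)=\mmc\Bigl(\prod_{p\ge2}\hbar^{p-1}\tau_p\Dpoly(\bA)_{[-1]}\Bigr).
\]
The space $Q\cP(\bA,0)^{sd}$ of self-dual quantisations is the fixed locus of $\Delta(\hbar)\mapsto-e\Delta(-\hbar)$. Taking symbols defines the classical limit $Q\cP(\bA,0)\to\cP(\bA,0)$.
\end{definition}

We also set
\[
\cP_{\hbar}(\bA)=\mmc(F^2\times\hbar F^1\times\hbar^2F^0\brh),\qquad \cP_{\hbar^2}(\bA)=\mmc(F^2\times\hbar^2F^0\brhh),
\]
where $\hbar^k\cW_i$ belongs to the factor with $p=i+k$.

We recall from \cite[\S\S 2--3]{Pri1} and \cite[\S 3]{Pri2} how any one of these functors $G$ is evaluated on a stack. The restrictions $G(\bA)\to G(A(0))$ are weak equivalences, here by Lemma \ref{stringlemma}, and so is $G(A\to B)\to G(B)$ when $A\to B$ is an equivalence. Thus $G$ defines an $\infty$-functor on charts and \'etale maps, in which a surjection acts by
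\[
G(A)\xleftarrow{\ \sim\ }G(A\to B)\longrightarrow G(B).
\]
Then $G(\fX)$ is a homotopy limit of this $\infty$-functor. For a Deligne--Mumford stack, the limit is over \'etale affines. For an Artin stack, it is over the cosimplicial stacky CDGA $j\mapsto D^*O(X^{\Delta^j})$. Here $X$ is a derived Artin hypergroupoid presenting $\fX$, allowed to involve disjoint unions of affines, and $D^*$ is left adjoint to denormalisation. All we need is that the passage from $G$ to $G(\fX)$ is functorial in $G$ and preserves objectwise weak equivalences.

It remains to check that these stacky CDGAs are charts. They are cofibrant by construction, and each $X^{\Delta^j}$ is again a hypergroupoid presenting $\fX$. The following is \cite[Lemma 3.37]{Pri3}, and the first paragraph of our proof follows his.

\begin{lemma}\label{chartlemma}
Let $Y$ be a derived Artin hypergroupoid presenting a stack $\fX$ with perfect cotangent complex, and let $A=D^*O(Y)$. Then $(\Omega^1_A)^{\#}$ is perfect.
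\end{lemma}
\begin{proof}
The double complex $\Omega^1_A\ten_AA^0$ is the normalisation of the cosimplicial module $r\mapsto\Omega^1_{O(Y_r)}\ten_{O(Y_r)}O(Y_0)$, since both corepresent the same derivations. Its term in cochain degree $0$ is the cotangent complex of $Y_0$, which is perfect because $Y_0\to\fX$ is smooth. Its term in degree $r>0$ is pulled back from the relative cotangent complex of the horn map $Y_r\to Y(\Lambda^{r,0})$. By the definition of a hypergroupoid, that map is smooth, and is an equivalence for $r\gg0$.

Now let $N$ be any $A^{\#}$-module in non-negative cochain degrees for which the terms of $\bar N=N\ten^{\oL}_{A^{\#}}A^0$ are perfect and almost all acyclic. If $N$ is not acyclic, let $r$ be least with $N^r$ not acyclic. Then $N^r\simeq\bar N^r$, so the map $A^{\#}\ten^{\oL}_{A^0}N^r\to N$ has perfect source. The reduction of its cone is $\bar N$ with the $r$th term removed. By induction on the number of non-acyclic terms of $\bar N$, the module $N$ is perfect.
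\end{proof}

\begin{corollary}\label{quantcor}
Let $\fX$ be an algebraic, $\C^{\infty}$ or analytic derived Artin $n$-stack with perfect cotangent complex. Any rational associator yields equivalences
\[
Q\cP(\fX,0)\simeq\cP_{\hbar}(\fX),\qquad Q\cP(\fX,0)^{sd}\simeq\cP_{\hbar^2}(\fX)
\]
over $\cP(\fX,0)$, and hence a section $\cP(\fX,0)\to Q\cP(\fX,0)^{sd}$ of the classical limit.

If $\fX$ is strongly quasi-compact, every $0$-shifted Poisson structure thus gives a curved $A_{\infty}$ deformation of the dg category of perfect complexes on $\fX$, with an $\hbar$-semilinear anti-involution lifting duality.
\end{corollary}
\begin{proof}
To each DGLA in Theorem \ref{stringthm}, with its filtration $W$, associate $\prod_{p\ge2}\hbar^{p-1}W_p$. The induced maps are quasi-isomorphisms on each factor. They remain so on the fixed parts of the involutions, since $2$ is invertible. They therefore induce weak equivalences of Maurer--Cartan spaces, natural in the string.

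For $\Pol(\bA,0)_{[-1]}$, the associated DGLA is the product of the terms $\hbar^{p-1}\cW_i$ with $p\ge2$ and $0\le i\le p$. Its fixed part consists of the terms with $p-i$ even. Dividing $\cW_i$ by $\hbar^{i-1}$ preserves the bracket, and identifies these two DGLAs with those defining $\cP_{\hbar}$ and $\cP_{\hbar^2}$. Because $\beta=\HKR\circ\gr\,\alpha$, the classical limit becomes the projection to $F^2$, and the inclusion of $F^2$ is a section. By Lemma \ref{chartlemma}, we may evaluate all of these natural transformations on $\fX$.

For the last statement, \cite[\S\S 1.6, 3]{Pri2} shows that every quantisation of a strongly quasi-compact stack deforms its dg category of perfect complexes, anti-involutively when the quantisation is self-dual. That result is Morita invariance of Hochschild cochains, so it concerns only the underlying algebras. In the $\C^{\infty}$ and analytic settings we apply it after including polydifferential operators in Hochschild cochains.
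\end{proof}

\begin{remark}
Taking $\fX$ to be affine or Deligne--Mumford recovers the parametrisations of \cite[Corollaries 2.27 and 2.31]{Pri3}. These include the quantisations of local complete intersections obtained there.
\end{remark}

\begin{thebibliography}{Tam2}

\bibitem[BCH]{BCH} P.~Boavida de Brito, J.~Cirici and G.~Horel, \emph{Equivariant formality of the little disks operad}, arXiv:2501.03726.

\bibitem[Bra]{Bra} C.~Braun, \emph{Involutive $A_{\infty}$-algebras and dihedral cohomology}, J. Homotopy Relat. Struct. \textbf{9} (2014), 317--337.

\bibitem[DR]{DR} V.~Dolgushev and C.~Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_{\infty}$-algebras}, J. Algebra \textbf{430} (2015), 260--302.

\bibitem[DTT]{DTT} V.~Dolgushev, D.~Tamarkin and B.~Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. \textbf{1} (2007), 1--25; arXiv:math/0605141.

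\bibitem[Dri]{Dri} V.~G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem[GV]{GV} M.~Gerstenhaber and A.~A. Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Not. (1995), 141--153.

\bibitem[Hin]{Hin} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem[Hir]{Hir} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Kon1]{Kon1} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem[Kon2]{Kon2} M.~Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. \textbf{56} (2001), 271--294.

\bibitem[LSX]{LSX} H.-Y. Liao, M.~Sti\'enon and P.~Xu, \emph{Formality theorem for differential graded manifolds}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 27--43.

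\bibitem[LV]{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[MSS]{MSS} M.~Markl, S.~Shnider and J.~Stasheff, \emph{Operads in algebra, topology and physics}, Math. Surveys Monogr. 96, Amer. Math. Soc., 2002.

\bibitem[Mat]{Mat} O.~Mathieu, \emph{Homologies associated with Poisson structures}, in Deformation theory and symplectic geometry (Ascona, 1996), Kluwer, 1997, 177--199.

\bibitem[MS]{MS} J.~E. McClure and J.~H. Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, Contemp. Math. \textbf{293} (2002), 153--193; arXiv:math/9910126.

\bibitem[Pri1]{Pri1} J.~P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. \textbf{10} (2017), 178--210.

\bibitem[Pri2]{Pri2} J.~P. Pridham, \emph{Deformation quantisation for unshifted symplectic structures on derived Artin stacks}, Selecta Math. (N.S.) \textbf{24} (2018), 3027--3059; arXiv:1604.04458.

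\bibitem[Pri3]{Pri3} J.~P. Pridham, \emph{Quantisation of derived Poisson structures}, Geom. Topol. \textbf{29} (2025), 3717--3771. Numbering follows arXiv:1708.00496.

\bibitem[Tam1]{Tam1} D.~Tamarkin, \emph{Another proof of M.~Kontsevich formality theorem}, arXiv:math/9803025.

\bibitem[Tam2]{Tam2} D.~Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. \textbf{66} (2003), 65--72.

\bibitem[To\"e]{Toe} B.~To\"en, \emph{Derived algebraic geometry and deformation quantization}, Proceedings of the ICM (Seoul, 2014); arXiv:1403.6995.

\bibitem[Yek]{Yek} A.~Yekutieli, \emph{Deformation quantization in algebraic geometry}, Adv. Math. \textbf{198} (2005), 383--432.

\end{thebibliography}

\end{document}
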